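% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=\magstep1
\NoRunningHeads
\def\EE{\bold{E}\thinspace}
\def\PP{\bold{P}}
\def\per{\operatorname{per}}
\def\ham{\operatorname{ham}}
\def\wei{\operatorname{weight}}

\topmatter
\title Sharp bounds and a computational threshold for Hamiltonian permanents \endtitle
\abstract Let the edges of the complete directed graph on $n$ vertices have weights between $\delta$ and $1$. For every $n$ and $\delta$, we find the exact minimum of the ratio between the partition functions of Hamiltonian cycles and of cycle covers, together with the unique minimizer. In particular, the ratio always lies between $e^{1-1/\delta}/n$ and $1/(\delta n)$. We then show that the complexity of the first partition function changes at $\delta$ of order $n^{-1/2}$. For $\delta \geq \sqrt{2/n}$ there is a fully polynomial randomized approximation scheme. For $\delta \leq \alpha/\sqrt{n}$, where $\alpha>0$ is an absolute constant, it is NP-hard even to achieve a certain fixed positive power of the approximation factor that cycle covers provide.
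\endabstract
\endtopmatter

\document

\head 1. Introduction and main results \endhead

In a directed graph with non-negative weights on the edges, the total weight of cycle covers can be approximated efficiently, while for Hamiltonian cycles it is NP-hard to decide whether the total weight is positive. Barvinok \cite{Ba13} discovered that the two sums are within a factor of $n^{O(\ln n)}$ of each other if the graph is complete, has $n$ vertices, and all weights lie in a fixed interval $[\delta, 1]$. We address two questions, in which $\delta>0$ may depend on $n$ in any way:
\medskip
1) how small can the share of Hamiltonian cycles among cycle covers be?
\smallskip
2) for which $\delta$ can the total weight of Hamiltonian cycles be approximated in polynomial time?
\medskip
We answer the first question exactly and the second up to a constant factor in $\delta$. Both answers come from writing each weight as $\delta$ plus a non-negative excess. Expanding the products then cuts a typical cycle cover into many paths, which are joined together uniformly at random.

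\subhead (1.1) Permanents and Hamiltonian permanents \endsubhead
Let $n \geq 2$, let $0<\delta<1$ and let $A=\left(a_{ij}\right)$ be an $n \times n$ matrix with
$$\delta \ \leq \ a_{ij} \ \leq \ 1 \quad \text{for all} \quad i,j. \tag1.1.1$$
For a permutation $\sigma \in S_n$, we write $c(\sigma)$ for its number of cycles and put $\wei(\sigma)=\prod_{i=1}^n a_{i\sigma(i)}$. Let $H_n$ be the set of Hamiltonian cycles, that is, of permutations with $c(\sigma)=1$. The {\it permanent} and the {\it Hamiltonian permanent} of $A$ are
$$\per A=\sum_{\sigma \in S_n} \wei(\sigma) \quad \text{and} \quad \ham A=\sum_{\sigma \in H_n} \wei(\sigma).$$
Theorem 1.2 of \cite{Ba13} asserts that $(\delta n)^{-\gamma \ln n} \per A \leq \ham A \leq \per A$ for some $\gamma=\gamma(\delta)>0$.

Throughout the paper, we use the notation
$$\lambda={1 \over \delta}-1 \quad \text{and} \quad R_n(\delta)=\sum_{k=0}^n {\lambda^k \over k!}, \quad \text{so that} \quad {1 \over \delta} \ \leq \ R_n(\delta) \ < \ e^{\lambda}.$$
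Let $A_{\delta}$ be the $n \times n$ matrix with $1$ on the diagonal and $\delta$ elsewhere.

\proclaim{(1.2) Theorem} Every $n \times n$ matrix $A$ satisfying (1.1.1) obeys
$${\per A \over n R_n(\delta)} \ \leq \ \ham A \ \leq \ {\per A \over \delta n}.$$
The lower bound is attained if and only if $A=A_{\delta}$.
\endproclaim

Thus the infimum of $n \ham A/\per A$ over all $n$ and $A$ is exactly $e^{1-1/\delta}$. The supremum is at most $1/\delta$, and for $\delta \leq 1/4$ it is at least $1/(6\delta)$, see Remark 2.5.

The matrix $A_{\delta}$ is extremal for the whole distribution of the number of cycles. Let us define a probability measure on $S_n$ by $\PP_A(\sigma)=\wei(\sigma)/\per A$.

\proclaim{(1.3) Theorem} If $A$ satisfies (1.1.1), then for every $k$ we have
$$\PP_A\bigl(c(\sigma) \geq k\bigr) \ \leq \ \PP_{A_{\delta}}\bigl(c(\sigma) \geq k\bigr) \ \leq \ (n+1) R_n(\delta) 2^{-k}.$$
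The expectation of $c(\sigma)$ with respect to $\PP_A$ does not exceed $\delta^{-1}+\ln n$.
\endproclaim

The bound on the expectation in \cite{Ba13} is $2+2\delta^{-2} \ln n$.

For unweighted graphs of large minimum degree, polynomial bounds on the ratio of the numbers of cycle covers and Hamiltonian cycles were obtained in \cite{D+98} and \cite{Zh08}. The closest recent work is by Divoux and Wang \cite{DW26}. They combine McCullagh's asymptotic formula for permanents \cite{Mc14} with an inclusion-exclusion identity to find the asymptotics of Hamiltonian permanents of doubly stochastic matrices with entries $O(1/n)$ that arise from tournaments. For fixed $\delta$ and $n \rightarrow \infty$, the order $1/n$ in Theorem 1.2 appears to be within reach of their method. Theorems 1.2 and 1.3 hold for all $n$ and $\delta$ and identify the extremal matrix, and their proofs use no asymptotic analysis.

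\subhead (1.4) The complexity of approximation \endsubhead
The permanent of a non-negative matrix admits a fully polynomial randomized approximation scheme \cite{J+04}, and under (1.1.1) with $\delta$ fixed there is a deterministic one \cite{Yi26}. Hence, by Theorem 1.2, we can always approximate $\ham A$ within a factor of $2R_n(\delta)$ in randomized polynomial time. If $1/\delta=O(\ln n)$, we can also reach any given relative error by sampling cycle covers and counting the Hamiltonian ones. A different algorithm, which samples covers by paths, works for much smaller $\delta$.

\proclaim{(1.5) Theorem} There is a randomized algorithm which, given $0<\epsilon<1$ and a rational $n \times n$ matrix $A=\left(a_{ij}\right)$ such that
$$\sqrt{2 \over n} \ \leq \ a_{ij} \ \leq \ 1 \quad \text{for all} \quad i,j,$$
computes $\ham A$ within relative error $\epsilon$ with probability at least $3/4$, in time polynomial in the size of the input and $1/\epsilon$. Moreover, in time polynomial in the size of the input and $\ln(1/\epsilon)$, one can sample $\tau \in H_n$ from a distribution within total variation distance $\epsilon$ of $\wei(\tau)/\ham A$.
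\endproclaim

Apart from the constant $\sqrt{2}$, this range cannot be extended unless $\text{NP}=\text{RP}$.

\proclaim{(1.6) Theorem} There are absolute constants $\alpha, \kappa>0$ with the following property. Let $\delta_n$ be rational numbers, computable in time polynomial in $n$, such that $0<\delta_n \leq \alpha/\sqrt{n}$. Then it is NP-hard to approximate $\ham A$ within a factor of $R_n\left(\delta_n\right)^{\kappa}$ for symmetric $n \times n$ matrices $A$ with entries in $\left\{\delta_n, 1\right\}$.
\endproclaim

So for all $\delta \leq \alpha/\sqrt{n}$ the approximation by the permanent is optimal, up to a constant in the exponent. Here $\ln R_n(\delta)$ has order $1/\delta$ if $\delta \geq 1/n$, and order $n \ln\bigl(2/(\delta n)\bigr)$ if $\delta \leq 1/n$. As $\delta$ decreases from $\sqrt{2/n}$ to $\alpha/\sqrt{n}$, the achievable factor jumps from $1+\epsilon$ to $e^{\Theta(\sqrt{n})}$.

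If $a_{ij}=e^{-\beta d_{ij}}$ with distances $0 \leq d_{ij} \leq 1$, then $\ham A$ is the partition function of the traveling salesman problem at inverse temperature $\beta$, and Theorems 1.5 and 1.6 place the transition at $\beta={1 \over 2} \ln n+O(1)$. We do not determine the $O(1)$ term, and we do not know whether Theorem 1.5 can be derandomized.

\subhead (1.7) An application to testing Hamiltonicity \endsubhead
Let $G$ be a directed graph with $n$ vertices and let $0 \leq j<k \leq n$ be integers. Consider the alternatives:
\medskip
a) after adding at most $j$ edges, $G$ has at least $8^n n^{j-k} n!$ Hamiltonian cycles;
\smallskip
b) one has to add at least $k$ edges to make $G$ Hamiltonian.
\medskip
Let $A$ have entries $1$ on the edges of $G$ and $\delta=1/n$ elsewhere. In case a) we have $\per A \geq 8^n n^{-k} n!$. In case b) we have $\ham A \leq n^{-k}(n-1)!$, so Theorem 1.2 gives $\per A \leq e^n n^{-k} n!$. The algorithm of \cite{L+00} computes a number between $\per A$ and $e^n \per A$. Since $e^2<8$, it tells a) from b) in deterministic polynomial time.

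For $k-j=\gamma n$ with $\gamma>0$ fixed, the test needs only $n^{(1-\gamma)n} e^{O(n)}$ Hamiltonian cycles. The test of \cite{Ba13}, where $j=0$, needs $e^{-O(n)} n!$ of them, and that of \cite{Ba15} needs $e^{-o(n \ln n)} n!$.

\head 2. Proofs of Theorems 1.2 and 1.3 \endhead

We work in the complete directed graph on $\{1, \ldots, n\}$, loops included, and identify a permutation $\sigma$ with the set of edges $i \rightarrow \sigma(i)$. A {\it partial cover} is a set $S$ of edges such that at most one edge of $S$ enters, and at most one leaves, each vertex. It splits the vertices into $z(S)$ cycles and
$$p(S)=n-|S|$$
paths, where a loop counts as a cycle and an isolated vertex as a path. If $z(S)=0$, we call $S$ a {\it path cover}.

The permutations containing $S$ correspond bijectively to the permutations of its paths: one specifies which path follows which. In particular, $S$ lies in $p(S)!$ permutations, and a path cover $S$ lies in $(p(S)-1)!$ Hamiltonian cycles.

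For an edge $e=(i \rightarrow j)$, we write $a_e=a_{ij}=\delta\left(1+b_e\right)$, so that $0 \leq b_e \leq \lambda$. With $b(S)=\prod_{e \in S} b_e$, we have
$$\wei(\sigma)=\delta^n \sum_{S \subset \sigma} b(S).$$
Expansions of this kind are classical in rook theory, cf. \cite{CG95}. Versions with signed $b_e$ are used in \cite{DW26} and \cite{Yi26}. Since our terms are non-negative, we can define a probability measure on the pairs $S \subset \sigma$ by
$$\PP(\sigma, S)={\delta^n b(S) \over \per A}.$$

Let $\xi_1, \xi_2, \ldots$ be independent random variables with values $0$ and $1$ and with $\EE \xi_i=1/i$. We put $Y_p=\xi_1+\ldots+\xi_p$ and $Y_0=0$. Recall that $Y_p$ is distributed as the number of cycles of a uniformly random permutation of $p$ elements.

\proclaim{(2.1) Lemma} For the random pair $(\sigma, S)$, the following holds.
\roster
\item The distribution of $\sigma$ is $\PP_A$. Given $\sigma$, the edges $e \in \sigma$ are left out of $S$ independently, with probabilities $\delta/a_e \geq \delta$.
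\item We have $\PP(S)=\delta^n p(S)!\, b(S)/\per A$. Given $S$, the number $c(\sigma)$ is distributed as $z(S)+Y_{p(S)}$.
\endroster
\endproclaim
\demo{Proof} Summing over $S$, we get $\PP_A(\sigma)$. The conditional probability of $S$ given $\sigma$ is $b(S)/\prod_{e \in \sigma}\left(1+b_e\right)$, and $1/\left(1+b_e\right)=\delta/a_e$. This proves (1).

Given $S$, all $p(S)!$ permutations containing $S$ are equally likely. The cycles of such a permutation are the cycles of $S$, together with one cycle for each cycle of the corresponding permutation of paths. This proves (2).
\qed
\enddemo

Let $m(S)=p(S)+z(S)$ be the number of components of $S$, so $1 \leq m(S) \leq n$.

\proclaim{(2.2) Lemma} Let $u(m,k)=\PP\bigl(m(S)=m,\ z(S)=k\bigr)$. Then
$$k\, u(m,k) \ \leq \ \lambda\, u(m,k-1) \quad \text{for} \quad 1 \leq k \leq m.$$
\endproclaim
\demo{Proof} Let $W(m,k)$ be the sum of $b(S)$ over the partial covers with $k$ cycles and $m-k$ paths. Take such an $S$, mark one of its $k$ cycles, and delete the edge entering the smallest vertex of that cycle. We get a partial cover $S'$ with $k-1$ cycles and $m-k+1$ paths, one of which is marked, and $b(S) \leq \lambda b(S')$. Closing up the marked path recovers $S$ and its marked cycle. Therefore,
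$$k\, W(m,k) \ \leq \ \lambda (m-k+1) W(m,k-1).$$
It remains to multiply by $\delta^n (m-k)!/\per A$ and apply Part (2) of Lemma 2.1.
\qed
\enddemo

\subhead (2.3) Proof of Theorem 1.3 \endsubhead
We write $R=R_n(\delta)$. Let $X$ be a random variable, independent of the $\xi_i$, with
$$\PP(X=k)={\lambda^k \over k!\, R} \quad \text{for} \quad k=0, \ldots, n.$$
If $A=A_{\delta}$, then $b(S)=\lambda^{|S|}$ when $S$ consists of loops and $b(S)=0$ otherwise. The sets of $k$ loops contribute $\delta^n {n \choose k} (n-k)!\, \lambda^k$ to the permanent, and hence
$$\per A_{\delta}=\delta^n n!\, R. \tag2.3.1$$
In this case $m(S)=n$ and $z(S)$ is distributed as $X$, so by Lemma 2.1 the number $c(\sigma)$ is distributed as $X+Y_{n-X}$.

Now let $A$ be any matrix satisfying (1.1.1). Let $\phi$ be a non-decreasing function and let
$$\psi(k)=\EE \phi\left(k+Y_{n-k}\right) \quad \text{for} \quad k=0, \ldots, n.$$
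Since $\xi_i \leq 1$, the function $\psi$ is non-decreasing. We fix a value $m$ that $m(S)$ takes with positive probability and define
$$g(k)={\PP\bigl(z(S)=k \mid m(S)=m\bigr) \over \PP(X=k)} \quad \text{for} \quad k=0, \ldots, n.$$
Then $\EE g(X)=1$ and $g(k)=0$ for $k>m$. By Lemma 2.2, $g$ is non-increasing. Using Lemma 2.1 and $Y_{m-k} \leq Y_{n-k}$, we get
$$\EE\bigl(\phi(c(\sigma)) \mid m(S)=m\bigr) \ \leq \ \EE \bigl(g(X) \psi(X)\bigr) \ \leq \ \EE g(X) \cdot \EE \psi(X).$$
The second step is Chebyshev's inequality for oppositely ordered functions. Averaging over $m$, we conclude that
$$\EE \phi(c(\sigma)) \ \leq \ \EE \phi\left(X+Y_{n-X}\right).$$
Choosing $\phi$ to be the indicator of $[k, \infty)$ gives the first inequality of the theorem. Choosing $\phi(x)=x$ gives
$$\EE c(\sigma) \ \leq \ \EE X+\EE Y_n \ \leq \ \lambda+1+\ln n=\delta^{-1}+\ln n.$$
Finally,
$$\EE 2^{Y_n}=\prod_{i=1}^n \left(1+{1 \over i}\right)=n+1 \quad \text{and} \quad \EE 2^X={1 \over R} \sum_{i+j \leq n} {\lambda^i \lambda^j \over i!\, j!} \ \leq \ R,$$
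so the remaining inequality follows from the Markov inequality for $2^{X+Y_n}$.
\qed

\subhead (2.4) Proof of Theorem 1.2 \endsubhead
We have $\ham A/\per A=\PP\left(\sigma \in H_n\right)$. By Lemma 2.2,
$$\PP\bigl(m(S)=m\bigr)=\sum_{k=0}^m u(m,k) \ \leq \ u(m,0) \sum_{k=0}^m {\lambda^k \over k!} \ \leq \ R\, u(m,0).$$
Given that $S$ is a path cover with $m$ paths, $\sigma$ is Hamiltonian with probability $1/m$. Hence
$$\PP\left(\sigma \in H_n\right) \ \geq \ \sum_{m=1}^n {u(m,0) \over m} \ \geq \ \sum_{m=1}^n {\PP\bigl(m(S)=m\bigr) \over mR} \ \geq \ {1 \over nR},$$
which is the lower bound.

Suppose that equality holds. Then $m(S)=n$ with probability $1$. If $e$ is not a loop, then $m(\{e\})=n-1$, so $b_e=0$. Equality also requires $u(n,1)=\lambda u(n,0)$, which says that the sum of $b_e$ over the $n$ loops is $\lambda n$. Thus $b_e=\lambda$ for every loop and $A=A_{\delta}$. Conversely, $A_{\delta}$ attains the bound by (2.3.1), since $\ham A_{\delta}=\delta^n (n-1)!$.

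For the upper bound, let $\chi$ be the indicator of the event $\sigma \in H_n$. We compute $\EE\bigl(p(S)\chi\bigr)$ in two ways. Since $p(S)$ is the number of edges of $\sigma$ left out of $S$, Part (1) of Lemma 2.1 gives
$$\EE\bigl(p(S) \chi\bigr) \ \geq \ \delta n\, \PP\left(\sigma \in H_n\right).$$
On the other hand, $p(S)\chi=0$ unless $S$ is a path cover, and for a path cover $\EE(\chi \mid S)=1/p(S)$. Therefore, $\EE\bigl(p(S)\chi\bigr)=\PP\bigl(z(S)=0\bigr) \leq 1$.
\qed

\remark{(2.5) Remark} Let $\delta \leq 1/4$ and $n=\lfloor 1/(2\delta) \rfloor$, so that $1/3 \leq \delta n \leq 1/2$. Let $A$ have entries $1$ along one Hamiltonian cycle and $\delta$ elsewhere. At most ${n \choose k} k! \leq n^k$ permutations use exactly $k$ entries $\delta$, and hence $\per A \leq 2$. As $\ham A \geq 1$, we get $n \ham A/\per A \geq 1/(6\delta)$.
\endremark

\head 3. Proof of Theorem 1.5 \endhead

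By Lemma 2.1, the expansion of Section 2 cuts a Hamiltonian cycle into at least $\delta n$ paths on average. We show that path covers with more than $2\lambda$ paths can be sampled by adding and deleting one edge at a time. Comparing $\delta n$ with $2\lambda$ gives the condition $\delta^2 n \geq 2$.

We begin with a general criterion for a spectral gap. Let $\Omega$ be a non-empty family of subsets of a finite set, closed under taking subsets. Let $\nu$ be a probability measure which is positive on $\Omega$ and zero elsewhere. We write $F+e$ and $F-e$ for adding and deleting an element. For $F \in \Omega$, let $N(F)$ be the set of $e \notin F$ with $F+e \in \Omega$. For $f: \Omega \longrightarrow {\Bbb R}$ and $e \in N(F)$, let $D_e f(F)=f(F+e)-f(F)$. We define an operator $L=U-V$ by
$$Uf(F)=\sum_{e \in N(F)} {\nu(F+e) \over \nu(F)} D_e f(F) \quad \text{and} \quad Vf(F)=\sum_{e \in F} D_e f(F-e),$$
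and use the scalar product $\langle f, g \rangle=\sum_F \nu(F) f(F) g(F)$.

The following lemma is a form of the criterion of Chen, Chen, Chen, Yin and Zhang \cite{C+25}. For completeness we include a proof by the Bochner method, which was applied to this criterion in \cite{G+26}.

\proclaim{(3.1) Lemma} Let $0<\gamma \leq 1$. Suppose that for every $F \in \Omega$ and all real $x_e$, $e \in N(F)$, we have
$$\sum_{e \ne e'} \nu(F+e+e') x_e x_{e'} \leq {1 \over \nu(F)} \Bigl(\sum_e \nu(F+e) x_e\Bigr)^2+(1-\gamma) \sum_e \nu(F+e) x_e^2, \tag3.1.1$$
where the first sum is over ordered pairs. Then $-L$ is self-adjoint, its kernel consists of the constants, and its other eigenvalues are at least $\gamma$.
\endproclaim
\demo{Proof} From the definitions,
$$\langle f, -Lg \rangle=\sum_{F \in \Omega} \sum_{e \in N(F)} \nu(F+e) D_e f(F) D_e g(F).$$
So $-L$ is self-adjoint and positive semidefinite. Its kernel consists of the constants, since every $F \in \Omega$ is connected to $\emptyset$ by deletions.

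Let us fix $f$. Below, $\sum^{\ast}$ is the sum over $F$ and ordered pairs of distinct $e, e' \notin F$ with $F+e+e' \in \Omega$, each term taken with the factor $\nu(F+e+e')$. We abbreviate
$$x=D_e f(F), \quad y=D_{e'} f(F), \quad s=f(F+e+e')-f(F+e)-f(F+e')+f(F),$$
so that $D_e f(F+e')=x+s$ and $D_{e'} f(F+e)=y+s$. Expanding the products, and using the symmetry between $e$ and $e'$ in the second line, we get
$$\align \langle Vf, Vf \rangle &=\langle f, -Lf \rangle+{\sum}^{\ast} (x+s)(y+s), \\
2\langle Uf, Vf \rangle &={\sum}^{\ast} \bigl((x+s)y+(y+s)x\bigr). \endalign$$
Therefore,
$$\langle Lf, Lf \rangle=\langle f, -Lf \rangle+\langle Uf, Uf \rangle+{\sum}^{\ast} \left(s^2-xy\right).$$
Summing (3.1.1) over $F$ with $x_e=D_e f(F)$, we obtain
$${\sum}^{\ast} xy \ \leq \ \langle Uf, Uf \rangle+(1-\gamma) \langle f, -Lf \rangle.$$
Hence $\langle Lf, Lf \rangle \geq \gamma \langle f, -Lf \rangle$, and we apply this to the eigenfunctions of $L$.
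\qed
\enddemo

\proclaim{(3.2) Lemma} Suppose that $0 \leq b_e \leq \lambda$ for all edges $e$, and let $q$ be an integer with $2\lambda<q \leq n$. Let $\Omega$ be the set of path covers $F$ with $p(F) \geq q$ and $b(F)>0$, and let $\nu(F)$ be proportional to $(p(F)-1)!\, b(F)$ on $\Omega$. Then (3.1.1) holds with $\gamma=1-2\lambda/q$.
\endproclaim
\demo{Proof} The family $\Omega$ contains $\emptyset$ and is closed under taking subsets. Let $F \in \Omega$ and $p=p(F)$. If $p \leq q+1$, the left hand side of (3.1.1) is $0$ and there is nothing to prove.

Suppose that $p \geq q+2$, and number the paths of $F$ by $1, \ldots, p$. Every $e \in N(F)$ leads from the last vertex of some path $i$ to the first vertex of another path $j$. We write $e=(i,j)$ and put $y_{ij}=b_e x_e$. All other $y_{ij}$, including the $y_{ii}$, are set to $0$. Two edges $e=(i,j)$ and $e'=(k,l)$ of $N(F)$ can be added together exactly when $i \ne k$, $j \ne l$ and $(k,l) \ne (j,i)$. For a single edge and for such a compatible pair, respectively,
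$${\nu(F+e) \over \nu(F)}={b_e \over p-1} \quad \text{and} \quad {\nu(F+e+e') \over \nu(F)}={b_e b_{e'} \over (p-1)(p-2)}.$$
Let $T=\sum_{i,j} y_{ij}$. By inclusion-exclusion, the sum of $y_{ij} y_{kl}$ over ordered compatible pairs equals
$$T^2-\sum_i \Bigl(\sum_j y_{ij}\Bigr)^2-\sum_j \Bigl(\sum_i y_{ij}\Bigr)^2+\sum_{i,j} y_{ij}^2-\sum_{i,j} y_{ij} y_{ji}.$$
By the Cauchy--Schwarz inequality, this is at most
$$\left(1-{2 \over p}\right) T^2+2\sum_{i,j} y_{ij}^2.$$
Since $y_{ij}^2 \leq \lambda b_e x_e^2$ and $p-2 \geq q$, the left hand side of (3.1.1) does not exceed
$$\nu(F) \left({T^2 \over p(p-1)}+{2\lambda \over q} \sum_e {b_e x_e^2 \over p-1}\right).$$
The right hand side of (3.1.1) is the same expression with $p(p-1)$ replaced by the smaller number $(p-1)^2$.
\qed
\enddemo

\subhead (3.3) Proof of Theorem 1.5 \endsubhead
Let $\delta$ be the smallest entry of $A$. The case $\delta=1$ is trivial, so we assume that $\delta<1$. Let $q=\lfloor \delta n \rfloor$. Since $\delta^2 n \geq 2$, we have $1+\lambda=1/\delta \leq n$ and
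$$q \ > \ \delta n-1 \ \geq \ {2 \over \delta}-1=2\lambda+1, \quad \text{whence} \quad 1-{2\lambda \over q} \ \geq \ {1 \over n}.$$
Let $\Omega$ be as in Lemma 3.2. For $0<t \leq 1$, let
$$Z(t)=\sum_{F \in \Omega} (p(F)-1)!\, t^{|F|} b(F),$$
and let $\nu_t$ be the probability measure on $\Omega$ proportional to the terms of this sum. As $F$ lies in $(p(F)-1)!$ Hamiltonian cycles,
$$(n-1)! \ \leq \ Z(t) \ \leq \ \sum_{\tau \in H_n} \prod_{e \in \tau} \left(1+t b_e\right) \ \leq \ (n-1)!\, (1+t\lambda)^n. \tag3.3.1$$

{\it Sampling path covers.} We apply Lemmas 3.1 and 3.2 to the weights $t b_e$. In the matrix of $L$, the off-diagonal entries of row $F$ are non-negative, with sum at most $|F|+\lambda p(F) \leq n^2$. Hence $I+L/(2n^2)$ is the transition matrix of a Markov chain on $\Omega$, reversible with respect to $\nu_t$, which stays in place with probability at least $1/2$. Its eigenvalues other than the simple eigenvalue $1$ lie in $\left[0, 1-1/(2n^3)\right]$.

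We start the chain at $\emptyset$. By (3.3.1), $\nu_t(\emptyset) \geq n^{-n}$. By the standard spectral estimate (Proposition 3 of \cite{DS91}), the total variation distance to $\nu_t$ after $s$ steps is at most
$$\nu_t(\emptyset)^{-1/2} \left(1-{1 \over 2n^3}\right)^s.$$
Thus we can sample from $\nu_t$ within distance $\eta$ in $O\bigl(n^4 \ln n+n^3 \ln(1/\eta)\bigr)$ steps, each of which takes polynomial time.

{\it Sampling Hamiltonian cycles.} For $\tau \in H_n$, let us delete the edges $e \in \tau$ independently with probabilities $\delta/a_e$, and let $h(\tau)$ be the probability that at least $q$ edges are deleted. As in Lemma 2.1,
$$\wei(\tau) h(\tau)=\delta^n \sum_{F \in \Omega:\ F \subset \tau} b(F).$$
We can compute $h(\tau)$ exactly by multiplying $n$ linear polynomials. All deletion probabilities are at least $\delta$, and the binomial distribution with parameters $n$ and $\delta$ has a median which is at least $\lfloor \delta n \rfloor$, see \cite{KB80}. Hence $1/2 \leq h(\tau) \leq 1$.

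Let us sample $F$ from $\nu_1$ and then choose $\tau$ uniformly among the Hamiltonian cycles containing $F$. The probability of getting a given $\tau$ is
$$\sum_{F \in \Omega:\ F \subset \tau} {b(F) \over Z(1)}={\wei(\tau) h(\tau) \over \delta^n Z(1)}. \tag3.3.2$$
We accept $\tau$ with probability $1/(2h(\tau)) \geq 1/2$. An accepted cycle has distribution $\wei(\tau)/\ham A$. Making $r=\lceil \log_2(2/\epsilon) \rceil$ attempts with $\eta=\epsilon/(2r)$, and returning the first accepted cycle (or any cycle if none is accepted), we obtain the required sampler.

{\it Computing $\ham A$.} We use the usual product estimator, cf. \cite{JS96}. Let $t_i=(1+1/n)^{-i}$, and let $l=O\bigl(n \ln(n/\epsilon)\bigr)$ be the first index with $t_l \leq \epsilon/(10n^2)$. Let $X_0=1/h(\tau)$, where $\tau$ has distribution (3.3.2). For $i=1, \ldots, l$, let $X_i=(1+1/n)^{|F|}$, where $F$ has distribution $\nu_{t_i}$. Then
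$$\EE X_0={\ham A \over \delta^n Z(1)} \quad \text{and} \quad \EE X_i={Z\left(t_{i-1}\right) \over Z\left(t_i\right)}, \quad \text{so} \quad \ham A=\delta^n Z\left(t_l\right) \prod_{i=0}^l \EE X_i.$$
We replace $Z\left(t_l\right)$ by $(n-1)!$, which by (3.3.1) loses a factor of at most $e^{\epsilon/10}$. We replace each $\EE X_i$ by the average of $M=\lceil 100(l+1)/\epsilon^2 \rceil$ samples, all taken independently.

Since $1 \leq X_i \leq 3$, the variance of $X_i$ is at most $1$, and hence at most $\left(\EE X_i\right)^2$. So for the product of the averages, the ratio of the variance to the squared mean is at most $(1+1/M)^{l+1}-1 \leq \epsilon^2/50$. By the Chebyshev inequality, the relative error of the product exceeds $\epsilon/2$ with probability at most $0.08$. Using approximate samples with $\eta=1/\bigl(10M(l+1)\bigr)$ adds at most $0.1$ to the probability of failure. Thus with probability greater than $3/4$ the total relative error is at most $\epsilon$.
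\qed

\head 4. Proof of Theorem 1.6 \endhead

For an undirected graph $G$, let $\pi(G)$ be the smallest number of vertex-disjoint paths covering its vertices. We use the following known fact.

\proclaim{(4.1) Theorem} There are an integer $d$ and a real $\rho>0$ such that it is NP-hard to approximate $\pi(G)$ within an additive error of $\rho v$ for graphs $G$ with $v$ vertices and maximum degree at most $d$.
\endproclaim

Indeed, by \cite{PY93} the traveling salesman problem with distances $1$ and $2$ is MAX SNP-hard even when the edges of length $1$ form a graph $G$ of bounded degree. By \cite{A+98}, it is then NP-hard to approximate within some constant factor greater than $1$. The optimal length is at least $v$ and differs from $v+\pi(G)$ by at most $1$, which gives Theorem 4.1.

We show that the Hamiltonian permanent detects $\pi(G)$ when $G$ is placed next to a large clique.

\proclaim{(4.2) Lemma} Let $G$ be a graph with $m \geq 1$ vertices and maximum degree at most $d$. Let $N \geq 1$, $n=m+N$ and $0<\delta \leq 1/2$, and suppose that
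$$\theta=\delta m+\delta^2 N \ \leq \ 1.$$
Let $A$ be the symmetric $n \times n$ matrix with entries $1$ on the edges of the disjoint union of $G$ and the complete graph $K_N$, and $\delta$ elsewhere. Then
$$\left| \ln {\ham A \over \delta^2 N!}-\bigl(\pi(G)-1\bigr) \ln \theta \right| \ \leq \ Cm, \quad \text{where} \quad C=2+\ln(d+1).$$
\endproclaim
\demo{Proof} In the notation of Section 2, we have $b_e=\lambda$ on both orientations of the edges of $G$ and $K_N$, and $b_e=0$ otherwise. The union is disconnected, so $b(\tau)=0$ for all $\tau \in H_n$. Hence
$$\ham A=\sum_F (p(F)-1)!\, \delta^{p(F)} (1-\delta)^{n-p(F)},$$
where $F$ ranges over the unions of a directed path cover $F_1$ of $G$ and a directed path cover of $K_N$.

The graph $K_N$ has ${N-1 \choose s-1} N!/s!$ covers by $s$ directed paths: we order the vertices, cut the order in $s-1$ places and forget the order of the pieces. Writing $r$ for the number of paths of $F_1$, so that $1 \leq r \leq m$, we get
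$$\aligned \ham A &=N! \sum_{F_1} \delta^r (1-\delta)^{m-r} \sum_{s=1}^N {N-1 \choose s-1} \delta^s (1-\delta)^{N-s} {(r+s-1)! \over s!} \\
&=\delta^2 N! \sum_{F_1} \delta^{r-1} (1-\delta)^{m-r}\, \EE \prod_{i=2}^r (Q+i), \endaligned \tag4.2.1$$
where $Q$ is binomial with parameters $N-1$ and $\delta$.

Let $\mu=\delta N$, so that $\theta=\delta(\mu+m)$ and $\mu-1 \leq \EE Q \leq \mu$. The product in (4.2.1) is a convex function of $Q \geq 0$. By the Jensen inequality and since $\mu+i \geq (\mu+m)i/m$ for $i \leq m$,
$$\EE \prod_{i=2}^r (Q+i) \ \geq \ \prod_{i=1}^{r-1} (\mu+i) \ \geq \ {m! \over m^m} (\mu+m)^{r-1} \ \geq \ e^{-m} (\mu+m)^{r-1}.$$
In the other direction, each factor is at most $(\mu+m) e^{Q/(\mu+m)}$. With $t=m/(\mu+m) \leq 1$, we have $\EE e^{tQ} \leq \exp\left\{\mu\left(e^t-1\right)\right\} \leq e^{2\mu t} \leq e^{2m}$, and hence
$$\EE \prod_{i=2}^r (Q+i) \ \leq \ (\mu+m)^{r-1} \EE e^{tQ} \ \leq \ e^{2m} (\mu+m)^{r-1}.$$
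As $e^{-m} \leq (1-\delta)^{m-r} \leq 1$, the term of $F_1$ in the last sum of (4.2.1) lies between $e^{-2m} \theta^{r-1}$ and $e^{2m} \theta^{r-1}$. The smallest value of $r$ is $\pi(G)$. There are at most $(d+1)^m$ terms, because $F_1$ is determined by the successor, if any, of each vertex. Since $\theta \leq 1$, the lemma follows.
\qed
\enddemo

\subhead (4.3) Proof of Theorem 1.6 \endsubhead
Let $d$ and $\rho$ be as in Theorem 4.1 and let $C$ be as in Lemma 4.2. We fix a rational $0<\eta \leq 1/6$ with
$${C \over \ln\bigl(1/(2\eta)\bigr)} \ \leq \ {\rho \over 3}, \quad \text{and put} \quad \alpha=\sqrt{\eta}, \quad \kappa={\rho \eta \over 6}.$$
Given a graph $G_0$ with $v$ vertices and maximum degree at most $d$, let
$$n=\left\lceil {v^2 \over \eta} \right\rceil, \quad \delta=\delta_n \quad \text{and} \quad M=\min\left\{{n \over 2},\ {\eta \over \delta}\right\}.$$
Then $\delta \leq \sqrt{\eta/n} \leq \eta/v$, so $M \geq v$. Let $G$ be the disjoint union of $\lfloor M/v \rfloor$ copies of $G_0$, and let $m$ be its number of vertices. Then
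$${M \over 2} \ \leq \ m \ \leq \ M \quad \text{and} \quad \pi(G)={m \over v} \pi\left(G_0\right).$$
We construct, in time polynomial in $v$, the matrix $A$ of Lemma 4.2 with $N=n-m$. We have $\theta \leq \delta M+\delta^2 n \leq 2\eta$, and in particular $\ln(1/\theta) \geq 1$.

We claim that
$$\ln R_n(\delta) \ \leq \ {2m \over \eta} \ln {1 \over \theta}. \tag4.3.1$$
If $M=\eta/\delta$, then $\ln R_n(\delta) \leq 1/\delta \leq 2m/\eta$, which suffices. If $M=n/2$, then $n \leq 4m$ and $\theta \leq \delta n \leq 2\eta<1$. In that case
$$R_n(\delta) \ \leq \ \sum_{k=0}^n {n^k \over k!} (\delta n)^{-k} \ \leq \ e^n \theta^{-n},$$
so $\ln R_n(\delta) \leq 8m \ln(1/\theta)$ and (4.3.1) holds again.

Suppose now that $H$ approximates $\ham A$ within a factor of $R_n(\delta)^{\kappa}$. By Lemma 4.2 and (4.3.1), the number
$$1+{1 \over \ln \theta} \ln {H \over \delta^2 N!}$$
differs from $\pi(G)$ by at most
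$${Cm+\kappa \ln R_n(\delta) \over \ln(1/\theta)} \ \leq \ {\rho m \over 3}+{\rho m \over 3}.$$
Evaluating this number within $\rho m/3$ and multiplying by $v/m$, we find $\pi\left(G_0\right)$ within an additive error of $\rho v$. By Theorem 4.1, this is NP-hard.
\qed

\Refs
\widestnumber\key{AAAA}

\ref\key A+98 \by S. Arora, C. Lund, R. Motwani, M. Sudan and M. Szegedy \paper Proof verification and the hardness of approximation problems \jour J. ACM \vol 45 \yr 1998 \pages 501--555 \endref

\ref\key Ba13 \by A. Barvinok \paper Partition functions for dense instances of combinatorial enumeration problems \paperinfo preprint arXiv:1305.2533 \yr 2013 \endref

\ref\key Ba15 \by A. Barvinok \paper On testing Hamiltonicity of graphs \jour Discrete Math. \vol 338 \yr 2015 \pages 53--58 \endref

\ref\key C+25 \by X. Chen, Z. Chen, Z. Chen, Y. Yin and X. Zhang \paper Rapid mixing on random regular graphs beyond uniqueness \paperinfo preprint arXiv:2504.03406 \yr 2025 \endref

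\ref\key CG95 \by F.R.K. Chung and R.L. Graham \paper On the cover polynomial of a digraph \jour J. Combin. Theory Ser. B \vol 65 \yr 1995 \pages 273--290 \endref

\ref\key DS91 \by P. Diaconis and D. Stroock \paper Geometric bounds for eigenvalues of Markov chains \jour Ann. Appl. Probab. \vol 1 \yr 1991 \pages 36--61 \endref

\ref\key DW26 \by A. Divoux and S. Wang \paper The maximum number of Hamiltonian cycles in tournaments \paperinfo preprint arXiv:2610.23755 \yr 2026 \endref

\ref\key D+98 \by M. Dyer, A. Frieze and M. Jerrum \paper Approximately counting Hamilton paths and cycles in dense graphs \jour SIAM J. Comput. \vol 27 \yr 1998 \pages 1262--1272 \endref

\ref\key G+26 \by A. G\"obel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins and L. Schiller \paper A simple proof of rapid mixing on random regular graphs beyond uniqueness \paperinfo preprint arXiv:2606.27545 \yr 2026 \endref

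\ref\key JS96 \by M. Jerrum and A. Sinclair \paper The Markov chain Monte Carlo method: an approach to approximate counting and integration \inbook Approximation Algorithms for NP-hard Problems \publ PWS \yr 1996 \pages 482--520 \endref

\ref\key J+04 \by M. Jerrum, A. Sinclair and E. Vigoda \paper A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries \jour J. ACM \vol 51 \yr 2004 \pages 671--697 \endref

\ref\key KB80 \by R. Kaas and J.M. Buhrman \paper Mean, median and mode in binomial distributions \jour Statist. Neerlandica \vol 34 \yr 1980 \pages 13--18 \endref

\ref\key L+00 \by N. Linial, A. Samorodnitsky and A. Wigderson \paper A deterministic strongly polynomial algorithm for matrix scaling and approximate permanents \jour Combinatorica \vol 20 \yr 2000 \pages 545--568 \endref

\ref\key Mc14 \by P. McCullagh \paper An asymptotic approximation for the permanent of a doubly stochastic matrix \jour J. Stat. Comput. Simul. \vol 84 \yr 2014 \pages 404--414 \endref

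\ref\key PY93 \by C.H. Papadimitriou and M. Yannakakis \paper The traveling salesman problem with distances one and two \jour Math. Oper. Res. \vol 18 \yr 1993 \pages 1--11 \endref

\ref\key Yi26 \by Z. Yi \paper Diffuse Gaussian truncation for deterministic approximate counting \paperinfo preprint arXiv:2609.04079 \yr 2026 \endref

\ref\key Zh08 \by J. Zhang \paper Improved approximation for the number of Hamiltonian cycles in dense digraphs \paperinfo preprint arXiv:0812.1123 \yr 2008 \endref

\endRefs
\enddocument
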